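\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\cK{{\mathcal K}}
\newcommand\cX{{\mathcal X}}
\newcommand\cH{{\mathcal H}}
\newcommand\eep{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\Lam{\operatorname{Lam}}
\newcommand\val{\operatorname{val}}

\title{Curve valuations and the Laman graphs with the fewest realisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Laman graphs with the least possible number of complex realisations in the plane. Jackson and Owen conjectured that a Laman graph on $n$ vertices has at least $2^{n-2}$ realisations up to rotations and translations. We recover this number, via curve valuations, as the order of the rigidity map at a collinear framework. Our main result is that the bound is attained if and only if the graph is built from single edges by repeated substitution into the edges of a triangle or of $K_{3,3}$. In particular, $K_{3,3}$ is the only $3$-connected extremal graph, and the extremal graphs can be recognised in polynomial time.
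\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An old problem in kinematics and distance geometry is to count the ways in which a rigid framework can be assembled from bars of given lengths. We work in the complex plane $\CC^2$. The data is a Laman (that is, minimally rigid) graph $G=(V,E)$ with $V=\{1,\dots,n\}$. For $u\in\CC^V$ and an edge $e=ij$ with $i<j$, write $u_e=u_i-u_j$. The \emph{rigidity map} is
\begin{equation}\label{eq:f}
f_G\colon \cX_V\to\CC^E,\qquad f_G(u,y)=(u_e^2+y_e^2)_{e\in E},
\end{equation}
where $\cX_V=\{(u,y)\in\CC^V\times\CC^V : u_1=y_1=y_2=0\}$. For generic lengths, the number of realisations of $G$ up to rotations and translations is $\Lam(G)=\frac12\deg f_G$.

Upper bounds for this number go back to Borcea and Streinu \cite{BS04}. It is computed by a recursion based on Puiseux series in \cite{CGG18}, and as a tropical intersection number in \cite{CDG25}. Extensions to other rigid graphs and to higher dimensions can be found in \cite{DGS25,DNS26}. From below, Jackson and Owen \cite{JO19} conjectured that
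\begin{equation}\label{eq:JO}
\Lam(G)\ge 2^{n-2},
\end{equation}
and they proved it for planar graphs. (They identify mirror images, so their bound reads $2^{n-3}$.) Grasegger \cite{Gra25} verified \eqref{eq:JO} for $n\le13$ and tabulated the graphs for which equality holds. These include all graphs obtained from an edge by adding vertices of degree two, but also many others. For instance, $374297$ of them have $13$ vertices and minimum degree three. We know of no earlier description of this family.

We give such a description in Theorem~\ref{thm:main}: equality holds in \eqref{eq:JO} precisely for the graphs generated by the triangle and $K_{3,3}$ under substitution of edges. The inequality itself is a preliminary step for us, and we prove it in full.

One step of our proof parallels the way in which Dickenstein, Herrero and Mourrain \cite[Section~4]{DHM20} compute the order at the origin of a rational hypersurface. They perturb a special fibre along a curve, sort the resulting series solutions by their valuations, and lift the solutions of the initial system by Hensel's lemma. The degree then splits as an order plus a remainder. We apply this to the fibre of $f_G$ through a collinear framework. The order accounts for $2^{n-2}$ realisations, and the problem is to decide when something remains. Both the initial system and the other points of the fibre turn out to be governed by the same object, the variety of realisations of $G$ in $\CC^3$ with all edges of length zero. Comparing two projections of this variety, we show that any non-collinear point on it makes \eqref{eq:JO} strict.

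Several ingredients have precedents. Multiplicities of non-generic frameworks are used to bound $\Lam(G)$ in \cite{JO19}. Our initial system is a complex form of second-order rigidity \cite{CW96}. Dimension counts related to Lemma~\ref{lem:dim} were obtained for lines in space by Raz \cite{Raz17} and for disc packings in \cite{CGT19}, and we recall similar counts for edges of length zero in recent work on body--pin frameworks. The proof of Lemma~\ref{lem:bodies} adapts the clique process of \cite{BBM12}.

In Section~\ref{sec:degree} we state Theorem~\ref{thm:main} and prove that the graphs in our family are extremal. Section~\ref{sec:order} deals with the order at a collinear framework and yields \eqref{eq:JO}. Section~\ref{sec:equality} contains the main step, Proposition~\ref{prop:strict}, and the proof that there are no other extremal graphs.

\section{The degree of the rigidity map}\label{sec:degree}

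In this section we introduce the family of extremal graphs in two equivalent ways, and we compute the degree of $f_G$ for its members.

\subsection{Laman graphs}

All graphs are finite and simple. A graph is \emph{sparse} if each subgraph with $k\ge2$ vertices has at most $2k-3$ edges. It is a \emph{Laman graph} if moreover it has $n\ge2$ vertices and exactly $2n-3$ edges. A Laman subgraph of a sparse graph is an induced subgraph. A Laman graph is connected, and its minimum degree is $2$ or $3$ when $n\ge3$. A \emph{$0$-extension} adds a new vertex joined to two old ones. We use the following known facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A graph with $n$ vertices and $2n-3$ edges is a Laman graph if and only if $f_G$ is dominant \cite{PG27,Lam70}. In this case $\deg f_G$ does not depend on the numbering of the vertices.
\item\label{F2} If $v$ has degree $3$ in a sparse graph $G$, then $v$ has non-adjacent neighbours $a,b$ such that $G-v+ab$ is sparse \cite{Lam70}.
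\item\label{F3} A $0$-extension of $G$ is a Laman graph if and only if $G$ is, and it has $2\Lam(G)$ realisations \cite{BS04,JO19}. In particular, $\Lam(K_2)=1$ and $\Lam(K_3)=2$.
\item\label{F4} $\Lam(K_{3,3})=16$ \cite{WH07,CGG18}.
\end{enumerate}

\subsection{Defining the closure and the statement of Theorem~\ref{thm:main}}

\begin{definition}\label{def:K}
Let $F$ be $K_3$ or $K_{3,3}$. For each edge $ab$ of $F$ take a graph $G_{ab}$ that contains $a$ and $b$, not necessarily as adjacent vertices. Assume that the sets $V(G_{ab})\setminus\{a,b\}$ are disjoint from each other and from $V(F)$, and that the graphs $G_{ab}$ have no edges in common. Their union is called a \emph{substitution} of the $G_{ab}$ into $F$. We denote by $\cK$ the smallest family of graphs that contains $K_2$ and is closed under such substitutions.
\end{definition}

With $K_3$ alone one gets the tree-decomposable graphs of geometric constraint solving \cite{FH97}.

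\begin{definition}\label{def:closure}
The \emph{closure} $[G]$ is the smallest graph on $V$ that contains $G$ and obeys the following rules.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Two distinct common neighbours of the ends of an edge are adjacent.
\item\label{R2} The six vertices of any subgraph $K_{3,3}$ are pairwise adjacent.
\end{enumerate}
\end{definition}

By \ref{R1}, the union of two cliques of $[G]$ with two common vertices is again a clique. Also, $H\subseteq[G]$ implies $[H]\subseteq[G]$.

\begin{theorem}\label{thm:main}
Let $G$ be a Laman graph with $n$ vertices. Then $\Lam(G)\ge2^{n-2}$, and the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{it:eq} $\Lam(G)=2^{n-2}$.
\item\label{it:cl} $[G]$ is the complete graph on $V$.
\item\label{it:K} $G\in\cK$.
\end{enumerate}
\end{theorem}

The proof is completed in \S\ref{ssec:proof}. We first record some consequences.

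\begin{corollary}\label{cor:main}
The only $3$-connected Laman graph with $\Lam(G)=2^{n-2}$ is $K_{3,3}$. A planar Laman graph satisfies this equality if and only if it is built from edges by substitutions into triangles. Whether a Laman graph satisfies it can be decided in polynomial time.
\end{corollary}

\begin{proof}
If some $G_{ab}$ in a substitution has a third vertex, then $\{a,b\}$ is a vertex cut. A substitution of connected graphs into $K_{3,3}$ contains a subdivision of $K_{3,3}$. Finally, $[G]$ is obtained by adding at most $\binom n2$ edges, each found by inspecting the sets of at most six vertices.
\end{proof}

\subsection{Two auxiliary results}

The first lemma is essentially the argument used for fan constructions in \cite{Gra25}.

\begin{lemma}\label{lem:replace}
Let $R$ be a Laman subgraph of a Laman graph $G$, and let $G'$ be obtained by replacing $R$ with another Laman graph $R'$ on the same vertices. Then $G'$ is a Laman graph and
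\[
\Lam(G)/\Lam(R)=\Lam(G')/\Lam(R').
\]
\end{lemma}

\begin{proof}
Number the vertices so that $1,2\in V(R)$. The map $f_G$ factors as
\[
\cX_V\xrightarrow{\ \pi\ }\cX_{V(R)}\times\CC^{E\setminus E(R)}\xrightarrow{\ f_R\times\mathrm{id}\ }\CC^E,
\]
where $\pi$ records the positions of the vertices of $R$ and the squared lengths of the other edges. The three spaces have the same dimension, so $\pi$ is dominant. As $f_{G'}=(f_{R'}\times\mathrm{id})\circ\pi$, the graph $G'$ is Laman by \ref{F1}, and both quotients equal $\deg\pi$.
\end{proof}

We deduce by induction that every $G\in\cK$ is a Laman graph with $\Lam(G)=2^{n-2}$. Indeed, let $G$ be a substitution of graphs $G_{ab}\in\cK$ into $F$. Let $G^0_{ab}$ be a graph on $V(G_{ab})$ obtained from the edge $ab$ by $0$-extensions. The union $G^0$ of the $G^0_{ab}$ arises from $F$ by $0$-extensions, so $\Lam(G^0)=2^{n-2}$ by \ref{F3} and \ref{F4}. Since $\Lam(G_{ab})=\Lam(G^0_{ab})$, we may replace the graphs $G^0_{ab}$ by the $G_{ab}$ one at a time without changing this number. Thus \ref{it:K} implies \ref{it:eq} in Theorem~\ref{thm:main}.

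\begin{lemma}\label{lem:bodies}
The edges of a sparse graph $G$ can be partitioned into subgraphs belonging to $\cK$, called \emph{bodies}, such that the vertices of each body form a clique of $[G]$, and each clique of $[G]$ with at least two vertices is contained in a body. In particular, \ref{it:cl} and \ref{it:K} in Theorem~\ref{thm:main} are equivalent.
\end{lemma}

\begin{proof}
Members of $\cK$ have complete closure. Indeed, by induction the closure of a substitution contains the cliques $V(G_{ab})$. Hence it contains $F$ and the clique $V(F)$, and these cliques merge by \ref{R1}.

Start with the single edges of $G$ as bodies. Suppose that $F$ is a copy of $K_3$ or $K_{3,3}$ with vertices in $V$, and that there are distinct bodies $G_{ab}\ni a,b$, one for each edge of $F$. Let $n_{ab}$ be their numbers of vertices. Their union has at most $N=|V(F)|+\sum(n_{ab}-2)$ vertices and exactly $\sum(2n_{ab}-3)=2N-3$ edges. By sparsity it has exactly $N$ vertices, so it is a substitution. We make it a single body, and we repeat this while it is possible.

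Two bodies share at most one vertex, again by sparsity. Let $G^*\subseteq[G]$ be the union of the complete graphs on the final bodies. Each edge of $G^*$ lies in a unique body. A triangle of $G^*$ cannot use three different bodies, so it lies in one. Hence every clique of $G^*$ lies in a body, and $G^*$ obeys \ref{R1}.

A subgraph $K_{3,3}$ of $G^*$ cannot use nine different bodies. So some body contains two of its edges, and therefore two vertices $a,a'$ on the same side. Each vertex on the other side forms a triangle with $a,a'$ and so belongs to that body. The same argument then applies to the sixth vertex. Thus $G^*$ obeys \ref{R2}, and $G^*=[G]$.
\end{proof}

\subsection{An example}

\begin{example}\label{ex:small}
Let $K_4^-$ be $K_4$ with an edge removed, attached in substitutions at its two vertices of degree two. According to \cite{Gra25}, there is one extremal graph of minimum degree three with $7$ vertices, and there are six with $8$ vertices. The first is a triangle with two edges replaced by $K_4^-$. Of the other six, one is $K_{3,3}$ with an edge replaced by $K_4^-$. The remaining five are substitutions into a triangle of an edge, a copy of $K_4^-$ and a Laman graph with five vertices.

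The triangular prism, on the other hand, equals its own closure. It has $24>2^4$ realisations.
\end{example}

\section{Orders of the rigidity map at collinear frameworks}\label{sec:order}

Our aim in this section is Proposition~\ref{prop:order}. To control the initial system that occurs there, we first study realisations with edges of length zero.

\subsection{Isotropic realisations}

Consider on $\CC^5$, with coordinates $X=(x_0,x,y,z,x_\infty)$, the nondegenerate symmetric form
\[
\langle X,X'\rangle=x_0x'_\infty+x_\infty x'_0+xz'+zx'-2yy',
\]
and let $Q\subset\mathbb P^4$ be the quadric $\langle X,X\rangle=0$. We identify the chart $x_0=1$ of $Q$ with $\CC^3\ni(x,y,z)$. In this chart,
\[
\langle X,X'\rangle=(y-y')^2-(x-x')(z-z').
\]
From now on, a \emph{line} is a projective line contained in $Q$. Two distinct points of $Q$ are \emph{joined} if they are orthogonal, that is, if they lie on a line. Isotropic subspaces of $\CC^5$ have dimension at most two, so pairwise joined points lie on a common line. Three distinct points of $Q$ that are linearly dependent also lie on a line.

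The lines form a smooth family of dimension three. Those that meet the chart and on which $x$ is not constant are
\begin{equation}\label{eq:line}
y=sx+p,\qquad z=s^2x+q\qquad(s,p,q\in\CC),
\end{equation}
and we call $s$ the \emph{slope}. By Witt's theorem, $SO_5(\CC)$ is transitive on pairs of joined points, of non-joined points, of meeting lines and of disjoint lines. So a general element of this group moves finitely many given points to points of the chart with distinct $x$-coordinates, and finitely many given lines to lines with distinct nonzero slopes.

\begin{definition}
An \emph{isotropic realisation} of a graph $G$ is an injective map $X\colon V\to Q$ such that $X_i$ and $X_j$ are joined for each edge $ij$. It is \emph{collinear} if its image lies on a line. We denote by $Y(G)\subset Q^V$ the variety of isotropic realisations.
\end{definition}

In the chart, $X$ is a triple $(x,y,z)$ of vectors in $\CC^V$ satisfying
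\begin{equation}\label{eq:iso}
y_e^2=x_ez_e\qquad(e\in E).
\end{equation}
If $G$ is connected and the entries of $x$ are distinct, then $X$ is collinear if and only if $y$ lies in the span of $x$ and $\one=(1,\dots,1)$. Every graph with $n\ge2$ vertices has collinear realisations, and they form a family of dimension $n+3$.

\subsection{The dimension of $Y(G)$}

Let $X\colon V\to Q$ be injective, and let $\Lambda(X)$ be the set of lines that contain at least two of the points $X_i$. For $\lambda\in\Lambda(X)$, write $i\in\lambda$ if $X_i\in\lambda$. The tuples of distinct points lying on some line form a smooth variety, and we let $T_\lambda\subset\bigoplus_{i\in\lambda}T_{X_i}Q$ be its tangent space at $(X_i)_{i\in\lambda}$. We define
\[
T(X)=\Big\{\xi\in\bigoplus_{i\in V}T_{X_i}Q\ :\ (\xi_i)_{i\in\lambda}\in T_\lambda\text{ for all }\lambda\in\Lambda(X)\Big\}.
\]

\begin{lemma}\label{lem:dim}
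Let $G$ be a sparse graph with $n$ vertices. Then $\dim T(X)\le3n-|E|$ for all $X\in Y(G)$. Every irreducible component $Z$ of $Y(G)$ has dimension $3n-|E|$, and $T_XZ=T(X)$ for general $X\in Z$.
\end{lemma}

\begin{proof}
We prove the inequality by induction on $n$, the case $n=1$ being clear. Let $v$ be a vertex of degree $d\le3$, and let $X'$ be the restriction of $X$ to $V\setminus\{v\}$. Let $N$ be the kernel of the restriction map $T(X)\to T(X')$.

We view $N$ inside the three-dimensional space $T_{X_v}Q=X_v^\perp/X_v$, which carries a nondegenerate form. The lines through $X_v$ correspond to its isotropic directions. Any three distinct isotropic directions are independent, and no two distinct ones are orthogonal.

A vector of $N$ is orthogonal to the direction of each line through $X_v$ and a neighbour of $v$. If this line contains two neighbours, then it does not move to first order, and the vector is tangent to it. Hence:
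\begin{itemize}
\item if the neighbours lie on $d$ distinct lines through $X_v$, then $\dim N\le3-d$;
\item if $d=3$ and they lie on exactly two such lines, then $N=0$;
\item if $d\ge2$ and they lie on one such line, then $\dim N\le1$.
\end{itemize}
So $\dim N\le3-d$, unless $d=3$ and the three neighbours are collinear. Outside this case, the induction hypothesis for $G-v$ gives the inequality. In this case, $X'$ is an isotropic realisation of the sparse graph $G-v+ab$ provided by \ref{F2}, and
\[
\dim T(X)\le3(n-1)-(|E|-2)+1=3n-|E|.
\]

As $Y(G)$ is locally defined by $|E|$ equations in $Q^V$, we have $\dim Z\ge3n-|E|$. Two points that are joined at a general $X\in Z$ are joined on all of $Z$. So the points on a line of $\Lambda(X)$ stay collinear along $Z$, and $T_XZ\subseteq T(X)$. The remaining assertions follow.
\end{proof}

Assume for the rest of this section that $G$ is a Laman graph, so that all components of $Y(G)$ have dimension $n+3$. They are invariant under $SO_5(\CC)$. For a component $Z$, let $Z^\circ$ be the dense open set of realisations that lie in the chart and have distinct $x$-coordinates. We set
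\[
\cH_Z=\overline{\{x : (x,y,z)\in Z^\circ\}}\subseteq\CC^V,\qquad B=\bigcup_Z\cH_Z,
\]
where the union runs over the components that contain a non-collinear realisation. It may be empty.

\begin{lemma}\label{lem:B}
The variety $B$ has dimension at most $n-1$.
\end{lemma}

\begin{proof}
Let $Z$ be one of these components and let $(x,y,z)\in Z^\circ$ be general. Then $\one,x,y$ are independent. For all $\alpha,\beta,y_0,z_0\in\CC$, the triple
\[
(x,\ \beta y+\alpha x+y_0\one,\ \beta^2z+2\alpha\beta y+\alpha^2x+z_0\one)
\]
satisfies \eqref{eq:iso}. These triples form an irreducible family of dimension four through $(x,y,z)$, which therefore lies in $Z$. So $\dim\cH_Z\le(n+3)-4$.
\end{proof}

\subsection{The order at a collinear framework}

\begin{proposition}\label{prop:order}
Let $\ell\in\CC^V\setminus B$ have distinct entries, with $\ell_1=0$. Then $P=(\ell,0)$ is an isolated point of its fibre under $f_G$, and the local degree of $f_G$ at $P$ is at least $2^{n-2}$. Consequently $\Lam(G)\ge2^{n-2}$. This inequality is strict if the fibre contains a point other than $P$ and $-P$.
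\end{proposition}

\begin{proof}
Write $u=\ell+\xi$, so that $(\xi,y)\in\cX_V$ and
\[
u_e^2+y_e^2=\ell_e^2+g_e(\xi,y)+\xi_e^2,\qquad g_e(\xi,y)=2\ell_e\xi_e+y_e^2.
\]
If $g(\xi,y)=0$, then $(\ell,y,-2\xi)$ is an isotropic realisation. It is collinear because $\ell\notin B$, so $y$ is in the span of $\one$ and $\ell$. As $y_1=y_2=0$, we get $y=0$, and then $\xi=0$. Thus $g$ vanishes only at the origin.

Suppose that $P$ is not isolated. Then the fibre contains a non-constant curve given by power series $\xi(\eep),y(\eep)$ that vanish at $\eep=0$. Let
\[
\nu=\min_i\min\{\tfrac12\val\xi_i,\ \val y_i\}>0,
\]
and let $\xi^0$ and $y^0$ be the coefficients of $\eep^{2\nu}$ in $\xi$ and of $\eep^\nu$ in $y$. They are not both zero. Since $\val(\xi_e^2)\ge4\nu$, the terms of valuation $2\nu$ give $g(\xi^0,y^0)=0$, a contradiction.

Next we count curves through $P$. The linear map $\xi\mapsto(2\ell_e\xi_e)_e$ is injective on a space of dimension $n-1$, so its cokernel has dimension $n-2$. Passing to this cokernel turns $g$ into $n-2$ quadratic forms in $y_3,\dots,y_n$ whose only common zero is the origin. By B\'ezout's theorem, the system $g=\eta$ has $2^{n-2}$ simple solutions for general $\eta\in\CC^E$. The substitution $\xi=\eep^2\xi'$, $y=\eep y'$ turns the perturbed system $f_G=(\ell_e^2+\eep^2\eta_e)_e$ into
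\[
g_e(\xi',y')+\eep^2(\xi'_e)^2=\eta_e\qquad(e\in E).
\]
By Hensel's lemma, each simple solution of $g=\eta$ lifts to a convergent power series solution. We obtain $2^{n-2}$ distinct solutions that tend to $P$ as $\eep\to0$.

As $P$ is isolated, it has arbitrarily small neighbourhoods $U$ on which $f_G$ is a finite branched covering of a neighbourhood $W$ of $f_G(P)$. The degree $\mu$ of this covering is the local degree, and we have shown that $\mu\ge2^{n-2}$. We may assume that $U$ and $-U$ are disjoint. Since $f_G$ is even, a general point of $W$ has $2\mu$ preimages in $U\cup(-U)$. Hence $\Lam(G)\ge\mu$.

Finally, let $P'\ne\pm P$ be in the fibre, and take $U$ so small that $P'$ is not in the closure of $U\cup(-U)$. Since $f_G$ is dominant, there are points $P''$ arbitrarily close to $P'$ such that $f_G(P'')$ is a general point of $W$. Its fibre has at least $2\mu+1$ points, so $\Lam(G)>\mu$.
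\end{proof}

The set $B$ is invariant under adding multiples of $\one$. So Lemma~\ref{lem:B} provides a vector $\ell$ as in Proposition~\ref{prop:order}, and \eqref{eq:JO} is proved. Note that the last part of the proof does not require $P'$ to be isolated.

\section{Laman graphs with rigidity map of least degree}\label{sec:equality}

It remains to prove that \ref{it:eq} implies \ref{it:cl} in Theorem~\ref{thm:main}.

\subsection{A sufficient condition for strict inequality}

Equation \eqref{eq:iso} implies
\begin{equation}\label{eq:two}
(x_e+\eep z_e)^2=(x_e-\eep z_e)^2+4\eep y_e^2 .
\end{equation}
So an isotropic realisation produces a second plane framework with the same edge lengths as the collinear framework $\ell=x+\eep z$. We cannot yet apply Proposition~\ref{prop:order}, because $x$ lies in $B$ when the realisation is not collinear. The point of the next proof is that $z$ is transverse to $B$.

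\begin{proposition}\label{prop:strict}
If a Laman graph $G$ with $n$ vertices has a non-collinear isotropic realisation, then $\Lam(G)>2^{n-2}$.
\end{proposition}

\begin{proof}
Among the components occurring in the definition of $B$, choose $Z$ with $\cH=\cH_Z$ of maximal dimension. Then $\cH$ is an irreducible component of $B$. By Lemma~\ref{lem:dim} and generic smoothness, there is a dense open set $Z^1\subseteq Z^\circ$ whose points $X=(x,y,z)$ have the following properties:
\begin{itemize}
\item $X$ is not collinear and lies on no other component of $Y(G)$;
\item the lines $\lambda\in\Lambda(X)$ have distinct nonzero slopes $s_\lambda$;
\item $x$ is a smooth point of $\cH$ and lies on no other component of $B$;
\item $T_x\cH$ is the image of $T(X)$ under $\xi\mapsto(dx(\xi_i))_{i\in V}$.
\end{itemize}

We claim that $z\notin T_x\cH$ for some $X\in Z^1$. Let us first see that this suffices. For small $\eep\ne0$, the vector $\ell=x+\eep z$ then has distinct entries and does not belong to $B$. After a translation, $\ell_1=0$. By \eqref{eq:two}, the plane framework $(x-\eep z,\,2\sqrt\eep\,y)$ has squared edge lengths $\ell_e^2$. It is not contained in an affine line, since $\one,\,x-\eep z,\,y$ are independent for small $\eep$. Number the vertices so that $12\in E$. This edge has nonzero squared length, so a rotation and a translation move the framework to a point of $\cX_V$. This point is different from $\pm(\ell,0)$, and Proposition~\ref{prop:order} applies.

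To prove the claim, we describe the annihilator of $T_x\cH$. Differentiating \eqref{eq:line}, we find that $(\xi_i)_{i\in\lambda}$ belongs to $T_\lambda$ if and only if $(dy-s_\lambda\,dx)(\xi_i)$ is an affine function of $x_i$ and $(dz-2s_\lambda\,dy+s_\lambda^2\,dx)(\xi_i)$ is independent of $i\in\lambda$. So the annihilator of $T_\lambda$ consists of the families of covectors
\[
\alpha_{i\lambda}=\varphi_{i\lambda}\,(dz-2s_\lambda\,dy+s_\lambda^2\,dx)+\chi_{i\lambda}\,(dy-s_\lambda\,dx)\qquad(i\in\lambda)
\]
such that
\begin{equation}\label{eq:L1}
\sum_{i\in\lambda}\varphi_{i\lambda}=\sum_{i\in\lambda}\chi_{i\lambda}=\sum_{i\in\lambda}\chi_{i\lambda}x_i=0 .
\end{equation}
We call a \emph{load} at $X$ a choice of such a family for each $\lambda\in\Lambda(X)$ for which $\sum_{\lambda\ni i}\alpha_{i\lambda}$ is a multiple $r_i\,dx$ of $dx$ at every vertex $i$. Explicitly,
\begin{equation}\label{eq:L2}
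\sum_{\lambda\ni i}\varphi_{i\lambda}=\sum_{\lambda\ni i}(\chi_{i\lambda}-2s_\lambda\varphi_{i\lambda})=0,
\qquad r_i=\sum_{\lambda\ni i}(s_\lambda^2\varphi_{i\lambda}-s_\lambda\chi_{i\lambda}).
\end{equation}
The annihilator of $T(X)$ is the sum of those of the $T_\lambda$. Hence the vectors $r$ that arise from loads form exactly the annihilator of $T_x\cH$. By Lemma~\ref{lem:B}, there is a nonzero load at each $X\in Z^1$.

Put $M_\lambda=\sum_{i\in\lambda}\varphi_{i\lambda}x_i$. As $z-s_\lambda^2x$ is constant on $\lambda$, equations \eqref{eq:L1} and \eqref{eq:L2} give $\sum_ir_iz_i=\sum_\lambda s_\lambda^4M_\lambda$. If the claim is false, then
\begin{equation}\label{eq:false}
\sum_{\lambda\in\Lambda(X)}s_\lambda^4M_\lambda=0\quad\text{for every load at every }X\in Z^1 .
\end{equation}
We will move $X$ along two one-parameter groups and conclude from \eqref{eq:false} that all loads vanish.

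Consider first
\[
h_t(x,y,z)=(x+2ty+t^2z,\ y+tz,\ z).
\]
This linear map preserves $y^2-xz$, so $h_tX\in Z^1$ for small $t$. It sends a line $\lambda$ of slope $s=s_\lambda$ to a line of slope $s'=s/(1+ts)$, and on $\lambda$ the new first coordinate is $(1+ts)^2x$ plus a constant. Given a load $(\varphi,\chi)$ at $X$, define
\begin{equation}\label{eq:transfer}
\varphi'_{i\lambda}=(1+ts_\lambda)\,\varphi_{i\lambda}-\frac t2\,\chi_{i\lambda},\qquad
\chi'_{i\lambda}=\frac{\chi_{i\lambda}}{1+ts_\lambda}.
\end{equation}
These numbers satisfy \eqref{eq:L1} at $h_tX$. They also satisfy the vanishing conditions in \eqref{eq:L2}, because
\[
\varphi'=\varphi-\frac t2(\chi-2s\varphi),\qquad \chi'-2s'\varphi'=\chi-2s\varphi .
\]
So $(\varphi',\chi')$ is a load at $h_tX$, and it has $M'_\lambda=(1+ts_\lambda)^3M_\lambda$. Applying \eqref{eq:false} to it, we get
\[
\sum_\lambda\frac{s_\lambda^4M_\lambda}{1+ts_\lambda}=0\quad\text{for all small }t .
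\]
The slopes are distinct and nonzero. Therefore $M_\lambda=0$ for every line and every load, at every point of $Z^1$.

Consider next
\[
k_t(x,y,z)=\Big(\frac{x}{1-tx},\ \frac{y}{1-tx},\ z+\frac{ty^2}{1-tx}\Big).
\]
A direct computation shows that $k_t$ divides $(y-y')^2-(x-x')(z-z')$ by $(1-tx)(1-tx')$. Hence it takes joined points to joined points and lines to lines, and $k_tX\in Z^1$ for small $t$. Its differential identifies the spaces $T_\lambda$ at $X$ and at $k_tX$, preserves the multiples of $dx$, and fixes the vector $\partial/\partial z$. So it carries a load at $X$ to a load at $k_tX$ with the same coefficients $\varphi_{i\lambda}=\alpha_{i\lambda}(\partial/\partial z)$. By the previous paragraph and \eqref{eq:L1},
\[
\sum_{i\in\lambda}\frac{\varphi_{i\lambda}}{1-tx_i}
=\sum_{i\in\lambda}\varphi_{i\lambda}+t\sum_{i\in\lambda}\varphi_{i\lambda}\frac{x_i}{1-tx_i}=0
\quad\text{for all small }t .
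\]
As the $x_i$ are distinct, $\varphi=0$ for every load at every point of $Z^1$.

This applies in particular to the load \eqref{eq:transfer} with $t\ne0$, which gives $\chi=0$ as well. So all loads vanish. This contradiction proves the claim.
\end{proof}

\begin{example}
Place the two triangles of the prism on two disjoint lines. Each point of the first line is joined to exactly one point of the second, and this correspondence is bijective. So the three remaining edges can be realised too. Proposition~\ref{prop:strict} thus accounts for the strict inequality in Example~\ref{ex:small}.

For $K_{3,3}$ there is no such realisation. The two sides span orthogonal subspaces of $\CC^5$, so one side spans a line $\lambda$. The other side then lies in $\lambda^\perp\cap Q=\lambda$. This is the geometric meaning of \ref{R2}.
\end{example}

\subsection{The proof of Theorem~\ref{thm:main}}\label{ssec:proof}

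We assume that $\Lam(G)=2^{n-2}$ and prove by induction on $n$ that $[G]$ is complete. This is clear for $n=2$, so let $n\ge3$.

Suppose first that $G$ has a vertex $v$ of degree two. Then $\Lam(G-v)=2^{n-3}$ by \ref{F3}, so $V\setminus\{v\}$ is a clique of $[G]$. It has two vertices in common with the triangle formed by $v$ and its neighbours. Hence $[G]$ is complete.

Otherwise, $G$ has a vertex $v$ with exactly three neighbours $a,b,c$. We observe that the vertices of any Laman subgraph $R$ with $k<n$ vertices form a clique of $[G]$. Indeed, replace $R$ by a graph built from an edge by $0$-extensions. Lemma~\ref{lem:replace}, together with \eqref{eq:JO} for the new graph, gives
\[
\Lam(G)\ge2^{n-k}\Lam(R).
\]
By \eqref{eq:JO} for $R$ we get $\Lam(R)=2^{k-2}$, and the induction hypothesis applies.

The graph $H=G-v$ is sparse, with $n-1$ vertices and $2n-6$ edges. Let $Z$ be a component of $Y(H)$, and let $X\in Z$ be general. By Lemma~\ref{lem:dim}, $\dim Z=n+3$. The collinear realisations of $H$ form a family of dimension $n+2$, so $X$ is not collinear. We need two properties of $X$.

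\begin{enumerate}[label=(\alph*)]
\item\label{Pa} \emph{If $X_i$ and $X_j$ are joined, then $ij$ is an edge of $[G]$.} We may assume that $ij$ is not an edge of $H$. Since $X$ is general, $Z\subseteq Y(H+ij)$. If $H+ij$ were sparse, this variety would have dimension $n+2$. So it is not sparse, which means that $i$ and $j$ belong to a Laman subgraph of $H$. Now use the observation above.

\item\label{Pb} \emph{Every point of $Q$ orthogonal to $X_a,X_b,X_c$ is one of the points $X_i$.} Otherwise we could place $v$ there and obtain a non-collinear isotropic realisation of $G$, contrary to Proposition~\ref{prop:strict}.
\end{enumerate}

By \ref{Pb}, the points $X_a,X_b,X_c$ are not on a line. We now show that $\{v,a,b,c\}$ is a clique of $[G]$.

Assume that no two of $X_a,X_b,X_c$ are joined. Their Gram determinant
\[
2\langle X_a,X_b\rangle\langle X_b,X_c\rangle\langle X_c,X_a\rangle
\]
is nonzero. So their orthogonal complement is a nondegenerate two-dimensional subspace, and it contains two distinct points of $Q$. By \ref{Pb} these are $X_w$ and $X_{w'}$ for some vertices $w,w'$, which lie outside $\{a,b,c\}$. By \ref{Pa}, the graph $[G]$ contains the copy of $K_{3,3}$ with sides $\{a,b,c\}$ and $\{v,w,w'\}$, and \ref{R2} applies.

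Assume instead that $X_a$ and $X_b$, say, are joined by a line $\lambda$. Some point of $\lambda$ is orthogonal to $X_c$, and by \ref{Pb} it equals $X_w$ for some vertex $w$. Here $w\ne c$, but $w$ may be $a$ or $b$. By \ref{Pa}, the set $\{a,b,w\}$ is a clique of $[G]$ and $wc$ is an edge of $[G]$. The cliques $\{a,b,w\}$ and $\{a,b,v\}$ merge, so $vw$ is an edge of $[G]$. Then the cliques $\{a,b,v,w\}$ and $\{c,v,w\}$ merge as well.

In both cases, Lemma~\ref{lem:bodies} gives a body $R\in\cK$ that contains $v,a,b,c$. Being an induced subgraph, it contains all the edges at $v$. Let $R'$ be a graph on $V(R)$ built from an edge by $0$-extensions, the last of which adds $v$. Replace $R$ by $R'$ to obtain $G'$. Since $\Lam(R)=\Lam(R')$, Lemma~\ref{lem:replace} gives $\Lam(G')=2^{n-2}$. The vertex $v$ has degree two in $G'$, so $[G']$ is complete by the first case. As $V(R)$ is a clique of $[G]$, we have $G'\subseteq[G]$. Hence $[G]$ is complete. \qed

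\begin{remark}
Theorem~\ref{thm:main} concerns complex realisations. It does not determine the graphs with the fewest real realisations, and our proof does not estimate the size of $\Lam(G)-2^{n-2}$ when $G\notin\cK$.
\end{remark}

\end{document}
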